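# The shifted boundary method without a small-gap condition, and optimal L² estimates for it and for φ-FEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shifted boundary method (SBM) solves a Dirichlet problem on the mesh cells that lie inside the domain. Its high-order theory assumes that the gap to the true boundary is small compared with the mesh size $h$, although on unfitted meshes the gap is of order $h$. Its $L^2$ estimates, like those of φ-FEM, lose half an order. We settle both points for the Poisson equation. For every degree $k\ge2$, the classical SBM can be singular however large the penalty. With a least-squares residual in the boundary layer, it is coercive for every $k$ and every gap of order $h$, on Lipschitz domains. Whenever the SBM is stable, with or without this term, its $L^2$ error is $O(h^{k+1-1/p})$ for $u\in W^{k+1,p}$, up to a logarithm in one endpoint case. No method using the same data has a better exponent. The unmodified φ-FEM converges with the optimal order $k+1$.

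## 1. Introduction

The SBM of Main and Scovazzi [15] and the φ-FEM of Duprez and Lozinski [8] are unfitted finite element methods that need no integration over cut cells. Two questions about them have remained open.

**Stability on unfitted meshes.** Let $d$ be the largest shift from the computational boundary to the true boundary. The original boundary value correction of Bramble, Dupont and Thomée [4] was designed for $d=O(h^2)$. Atallah, Canuto and Scovazzi [1] assume $d\le ch^{1+\zeta}$ with $\zeta>0$. To my knowledge, every SBM analysis of arbitrary order assumes that $d/h$ is small [2, 7]. The recent work [3] still requires this, and arranges it by agglomerating cells. For $k=1$ there are two alternatives: an angle condition between the true and surrogate normals [15], and the two-dimensional Gap-SBM [6], which adds quadrature over the gap.

**The order in $L^2$.** The best known order is $k+\frac12$, both for the SBM [1, 2] and for φ-FEM [8]; see also [9]. Collins, Li, Lozinski and Scovazzi [6] describe this as a suboptimality "which was never observed in practice, but was persistent theoretically". They obtain the optimal order for a different scheme, the symmetric Gap-SBM with $k=1$. For the nonsymmetric Nitsche method on *fitted* meshes of *convex* polytopes, Chen, Liu and Zhang [5] prove the order $k+1-1/p$ and support its sharpness numerically.

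**What is new.** Theorem 1 shows that the small-gap hypothesis cannot be dropped for the classical SBM. Theorem 2 shows that a least-squares term removes the need for it. Theorems 3 and 4 determine the sharp $L^2$ order of the SBM. Theorem 5 proves the optimal $L^2$ order for φ-FEM.

**Ideas and credit.** The starting point is the idea of Larson and Larsson [12], building on [10]. They use a lifting into a boundary strip to turn the Nitsche flux term into volume pairings, and control these by a least-squares residual. Here the strip is the gap, which the method never sees. We lift the discrete function into it, and the only volume term that the residual does not control turns out to have a favourable sign.

Green's formula on a strip *outside* the domain is used in [8, 14]. The observation that Laplacians and normal-derivative jumps determine differences of polynomials is from [8]. Our $L^2$ analysis uses superapproximation [16], boundary-strip estimates in the spirit of [11, 13], and the translation argument of Savaré [17].

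## 2. Setting and results

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$. Consider
$$-\Delta u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma .$$
Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega$, and put
$$r=|\rho|+h,\qquad \sigma=h/r .$$

The background mesh is a conforming triangulation of $\mathbb R^n$ by closed simplices, called cells. Each has diameter at most $h$ and contains a ball of radius $\kappa h$. Let $\mathcal T_h$ be a finite set of cells, $\Omega_h$ the interior of their union, and $\Gamma_h=\partial\Omega_h$, with outward normal $\nu$. Let $M:\Gamma_h\to\Gamma$ be measurable.

We use the following conditions. The constants $K,K'\ge1$ are fixed but **arbitrarily large**.

* **(G1)** $\Omega_h\subset\Omega$, every cell meeting $\{\rho\ge Kh\}$ belongs to $\mathcal T_h$, and $|Mx-x|\le K'h$.
* **(G2)** Every cell of $\mathcal T_h$ is joined to a cell meeting $\{\rho\ge Kh\}$ by a chain of at most $K'$ cells of $\mathcal T_h$, with consecutive cells sharing a face.
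* **(G3)** $\|q\|_{L^2(\Gamma\cap \bar B(y,h))}\le K'\|q\circ M\|_{L^2(\Gamma_h\cap \bar B(y,K'h))}$ for all $y\in\Gamma$ and $q\in\mathbb P_k$.

The usual choice $\mathcal T_h=\{T\subset\bar\Omega\}$, with $M$ the closest-point map, satisfies (G1) with $K=1$. Condition (G2) can always be enforced by discarding the cells that violate it.

Condition (G3) says that $M$ samples the whole boundary. By the area formula, it holds if $M$ is onto and uniformly Lipschitz on faces. This covers the closest-point map of a $C^2$ boundary, since every inward normal segment of length $Kh$ meets $\Gamma_h$.

It also holds for the closest-point map of a Lipschitz polytope. Indeed, each facet meeting $\bar B(y,h)$ contains a disc of radius $h$, within distance $Ch$ of $y$, that $M$ covers by orthogonal projection.

Let $V_h$ be the continuous piecewise $\mathbb P_k$ functions on $\mathcal T_h$, $k\ge1$. Write $v_T$ for the polynomial on $\mathbb R^n$ that equals $v$ on $T$. On a boundary face of $T$, the shift operator is
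$$Sv(x)=v_T(Mx).$$
This is the usual Taylor shift of order $k$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega_h)$, and $\langle\cdot,\cdot\rangle$ for the product of $L^2(\Gamma_h)$. Subscripts indicate other sets. The energy norm is
$$|||v|||^2=\|\nabla v\|^2+\|v/r\|^2 .$$

The *layer* $\mathcal L$ consists of the cells of $\mathcal T_h$ that meet $\{\rho\le Kh\}$. We use the same letter for their union. Define
$$s(v,w)=h^2\sum_{T\in\mathcal L}(\Delta v,\Delta w)_T+h\sum_F([\partial_\nu v],[\partial_\nu w])_F .$$
Here $F$ runs over the faces shared by two cells of $\mathcal L$, and $[\partial_\nu v]$ is the sum of the two outward normal derivatives.

Fix $\vartheta\in[-1,1]$ and $\gamma,\tau\ge0$. The method finds $u_h\in V_h$ with $a_h(u_h,w)=\ell_h(w)$ for all $w\in V_h$, where
$$a_h(v,w)=(\nabla v,\nabla w)-\langle\partial_\nu v,w\rangle-\vartheta\langle Sv,\partial_\nu w\rangle+\frac\gamma h\langle Sv,Sw\rangle+\tau s(v,w),$$
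$$\ell_h(w)=(f,w)-\vartheta\langle g\circ M,\partial_\nu w\rangle+\frac\gamma h\langle g\circ M,Sw\rangle-\tau h^2\sum_{T\in\mathcal L}(f,\Delta w)_T .$$
The classical SBM is the case $\tau=0$. The added terms involve only uncut cells and their faces.

Constants hidden in $\lesssim$ may depend on $\Omega,k,\kappa,K,K'$. In error estimates they may also depend on $\gamma,\tau$, the exponents and the stability constant. They never depend on $h$ or on the position of $\Gamma$ in the mesh. We assume $h\le h_0$, with $h_0$ of the same kind.

**Theorem 1 (the classical SBM can be singular).** Let $\Omega$ be the unit square, $k\ge2$ and $\tau=0$. There are $\kappa,K',\gamma_*>0$ with the following property. For every $\gamma\ge\gamma_*$ and every $h=1/j$, with $j$ large and odd, there is a background mesh on which $a_h$ is singular. Here $\mathcal T_h=\{T\subset\bar\Omega\}$, $M$ is the closest-point map, and (G1)–(G3) hold with $K=1$.

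**Theorem 2 (coercivity for every gap).** Assume (G1)–(G3). There is $\gamma_0=\gamma_0(\Omega,k,\kappa,K,K')$ such that, for all $\gamma,\tau\ge\gamma_0$,
$$a_h(v,v)\gtrsim|||v|||^2\qquad(v\in V_h).$$

The error estimates need only the stability property
$$|||v|||\lesssim\sup_{w\ne0}\frac{a_h(v,w)}{|||w|||}\qquad\text{for all discrete }v, \tag{S}$$
where the supremum is over discrete $w$. It holds in the setting of Theorem 2. It also holds for the classical SBM under the small-gap hypothesis (Section 3).

Call $\Omega$ *$H^2$-regular* if $\|z\|_{H^2(\Omega)}\lesssim\|\Delta z\|_\Omega$ for all $z\in H^1_0(\Omega)$ with $\Delta z\in L^2(\Omega)$. Convex domains and $C^{1,1}$ domains are examples.

**Theorem 3 (error estimates).** Assume (G1) and (S), with any fixed $\gamma,\tau\ge0$. If $u\in W^{k+1,p}(\Omega)$ and $2\le p\le\infty$, then
$$|||u-u_h|||\lesssim h^k\|u\|_{H^{k+1}(\Omega)},\qquad \|u-u_h\|\lesssim h^{k+1-1/p}\|u\|_{W^{k+1,p}(\Omega)} .$$
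There is one exception: if $k=1$, $p=\infty$ and $\Omega$ is not $H^2$-regular, the second bound has an extra factor $|\log h|$.

**Theorem 4 (sharpness).** Let $\Gamma$ be smooth and $2\le p<\infty$. Assume (G1) and $|\Omega\setminus\Omega_h|\ge ch$ for a fixed $c>0$. Then there is a solution $u\ne0$ with $g=0$, with $f=0$ on $\bar\Omega_h$, and with
$$\|u\|\gtrsim h^{k+1-1/p}\|u\|_{W^{k+1,p}(\Omega)} .$$

A method that sees only $g$ and $f|_{\bar\Omega_h}$ cannot distinguish $u$ from $-u$. Hence no such method, linear or not, improves the exponent in Theorem 3.

### φ-FEM

Let $O\supset\bar\Omega$ be an open box, and let $\phi\in C^\infty(\bar O)$ satisfy $\Omega=\{\phi<0\}$, $\Gamma=\{\phi=0\}$ and $\nabla\phi\neq0$ on $\Gamma$. Let $g=0$, and let $\phi_h$ be the Lagrange interpolant of $\phi$ of fixed degree $l\ge k$.

Now $\mathcal T_h$ consists of the cells meeting $\{\phi_h<0\}$. Such a cell is *cut* if it meets $\{\phi_h=0\}$. Let $s^\Gamma$ be the form $s$ with its sums taken over the cut cells and those of their faces that are interior to $\Omega_h$.

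The method of [8] finds $u_h\in\phi_hV_h$ such that, for all $w\in\phi_hV_h$,
$$a_h(u_h,w):=(\nabla u_h,\nabla w)-\langle\partial_\nu u_h,w\rangle+\tau s^\Gamma(u_h,w)=(f,w)-\tau h^2\sum_{T\text{ cut}}(f,\Delta w)_T .$$

The mesh assumption of [8] is that the cut cells can be grouped into disjoint connected patches, each consisting of one uncut cell and boundedly many cut cells. Under this assumption, and for large $\tau$, it is proved in [8, §3] that
$$a_h(v,v)\gtrsim\|\nabla v\|^2\qquad(v\in\phi_hV_h). \tag{2.1}$$

**Theorem 5.** If (2.1) holds and $f\in H^k(O)$, then the φ-FEM solution satisfies
$$\|u-u_h\|_{\Omega\cap\Omega_h}\lesssim h^{k+1}\|f\|_{H^k(O)} .$$
The constant also depends on $\phi$, $l$ and $O$.

This gains half an order over [8], with the same Sobolev order of $f$.

## 3. Preliminaries

We use three standard facts about Lipschitz domains:

* $|\{|\rho|<t\}|\lesssim t$ for bounded $t$;
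* $\Gamma\cap B(y,t)$ has surface measure $\lesssim t^{n-1}$;
* Hardy's inequality $\|z/\rho\|_\Omega\lesssim\|\nabla z\|_\Omega$ holds on $H_0^1(\Omega)$.

For a polynomial $q$ of fixed degree, equivalence of norms gives
$$h^j|D^jq(x)|\lesssim h^{-n/2}\|q\|_T\qquad\text{if }\operatorname{dist}(x,T)\lesssim h. \tag{3.1}$$
The Lagrange interpolant is denoted by $I_h$. It is defined on $H^2$ because $n\le3$.

Assume (G1). Then $\Gamma_h\subset\{\rho<Kh\}$, so every cell of $\mathcal T_h$ touching $\Gamma_h$ lies in $\mathcal L$. Put $d=\sup|Mx-x|$. Applying (3.1) to $\nabla v_T$ gives
$$\|v-Sv\|_{\Gamma_h}\lesssim dh^{-1/2}\|\nabla v\|. \tag{3.2}$$

Let $v_0$ be $v$ with its nodal values on $\Gamma_h$ set to zero. Then $|||v-v_0|||\lesssim h^{-1/2}\|v\|_{\Gamma_h}$. The extension of $v_0$ by zero lies in $H_0^1(\Omega)$. Hardy's inequality and (3.2) therefore give
$$|||v|||\lesssim\|\nabla v\|+h^{-1/2}\|v\|_{\Gamma_h}\lesssim\|\nabla v\|+h^{-1/2}\|Sv\|_{\Gamma_h}. \tag{3.3}$$
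The reverse bounds follow from (3.1). So on $V_h$ the norm $|||\cdot|||$ is equivalent to the usual SBM norm.

By (3.2),
$$|\langle\partial_\nu v,v\rangle|\lesssim (d/h)\|\nabla v\|^2+h^{-1/2}\|Sv\|_{\Gamma_h}\|\nabla v\|.$$
This gives the classical coercivity result for $\tau=0$, small $d/h$ and large $\gamma$.

## 4. Lifting into the gap: proof of Theorem 2

Put $|v|_*^2=s(v,v)+h^{-1}\|Sv\|_{\Gamma_h}^2$. We prove the one-sided estimate
$$\langle\partial_\nu v,v\rangle\le C\,|v|_*\,|||v|||\qquad(v\in V_h). \tag{4.1}$$

**Step 1: nearby cells of $\mathcal L$ are joined by short chains in $\mathcal L$.** Let $\Sigma=\{\rho=Kh\}$. In a chart where $\Omega=\{x_n>\zeta(x')\}$, the set $\Sigma$ is the graph of
$$x'\mapsto\max_{|b|\le Kh}\Big(\zeta(x'+b)+\sqrt{K^2h^2-|b|^2}\Big).$$
The Lipschitz constant of this function is at most that of $\zeta$. Hence every point with $|\rho|\lesssim h$ is within distance $Ch$ of $\Sigma$. Also, two points of $\Sigma$ at distance $\lesssim h$ are joined by a path in $\Sigma$ of length $\lesssim h$.

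The background cells that meet such a path belong to $\mathcal L$, and their number is bounded. They are connected through faces, because the cells containing any given point are.

A cell of $\mathcal L$ is joined to a cell meeting $\Sigma$ by the chain from (G2), stopped at its first cell that meets $\{\rho\ge Kh\}$. This chain lies in $\mathcal L$. Thus any two cells of $\mathcal L$ at distance $\lesssim h$ are joined by a chain of bounded length in $\mathcal L$.

**Step 2: the residual controls differences of polynomials.** Let $T,T'\in\mathcal L$ share a face $F$, and let $q=v_T-v_{T'}$. Use orthonormal coordinates $(x',t)$ with $F\subset\{t=0\}$, and expand $q=\sum_jq_j(x')t^j$. Then $q_0=0$, $q_1=\pm[\partial_\nu v]$ on $F$, and
$$(j+2)(j+1)q_{j+2}=(\Delta q)_j-\Delta_{x'}q_j .$$
So $q$ is determined linearly by $\Delta q$ and $q_1$. By scaling,
$$h^{-1}\|q\|_T\lesssim h\|\Delta q\|_T+h^{1/2}\|[\partial_\nu v]\|_F.$$

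Sum this along the chains of Step 1, using (3.1). For $T,T'\in\mathcal L$ at distance $\lesssim h$ we obtain
$$h^{-1}\|v_T-v_{T'}\|_T\lesssim s_T. \tag{4.2}$$
Here $s_T^2$ is the sum of the terms of $s(v,v)$ located within a fixed, sufficiently large multiple of $h$ from $T$. In particular $\sum_Ts_T^2\lesssim s(v,v)$.

**Step 3: the lifting.** Let $\mathcal G$ be the set of background cells that meet $\Omega$ and are not in $\mathcal T_h$. They lie in $\{-h\le\rho<Kh\}$.

For each Lagrange node $x$ of a cell of $\mathcal G$, choose $T_x\in\mathcal L$ within distance $Ch$ of $x$. If $x\in\bar\Omega_h$, choose $T_x$ to contain $x$. Let $z$ be the continuous piecewise $\mathbb P_k$ function on $\mathcal T_h\cup\mathcal G$ with $z=v$ on $\mathcal T_h$ and $z(x)=v_{T_x}(x)$ at these nodes.

Let $Q\in\mathcal G\cup\mathcal L$ and $T\in\mathcal L$ be at distance $\lesssim h$. Comparing nodal values and using (3.1) and (4.2), we get
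$$h^{-1}\|z_Q-v_T\|_T\lesssim s_T. \tag{4.3}$$

Let $\mathcal F$ be the set of those faces of cells of $\mathcal G$ that meet $\Omega$. Both cells adjacent to such a face lie in $\mathcal G\cup\mathcal L$. By (3.1) and (4.3),
$$h^2\sum_{Q\in\mathcal G}\|\Delta z\|_Q^2+h\sum_{F\in\mathcal F}\|[\partial_\nu z]\|_F^2\lesssim s(v,v). \tag{4.4}$$
The definition of the nodal values gives
$$h^{-2}\sum_{Q\in\mathcal G\cup\mathcal L}\|z\|_Q^2\lesssim h^{-2}\|v\|_{\mathcal L}^2\lesssim|||v|||^2. \tag{4.5}$$

Suppose $Q\in\mathcal G\cup\mathcal L$ contains a point $y\in\Gamma$. Apply (G3) to $z_Q$. On each nearby boundary face, with cell $T$, replace $z_Q$ by $v_T$ using (4.3). This gives
$$\|z\|_{Q\cap\Gamma}\lesssim\|Sv\|_{\Gamma_h\cap \bar B(y,K'h)}+h^{1/2}\sum_Ts_T,$$
where the sum has boundedly many terms. Summing over $Q$,
$$h^{-1}\sum_{Q\in\mathcal G\cup\mathcal L}\|z\|^2_{Q\cap\Gamma}\lesssim|v|_*^2. \tag{4.6}$$

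**Step 4: Green's formula in the gap.** For $Q\in\mathcal G$, the set $Q\cap\Omega$ has finite perimeter. Up to null sets, its reduced boundary consists of $\partial Q\cap\Omega$ and a subset of $Q\cap\Gamma$. Apply the divergence theorem to $z_Q\nabla z_Q$ on $Q\cap\Omega$ and sum over $Q$. We find
$$\langle\partial_\nu v,v\rangle=-\|\nabla z\|^2_{\Omega\setminus\Omega_h}-\sum_{Q\in\mathcal G}(\Delta z,z)_{Q\cap\Omega}+\sum_{F\in\mathcal F}([\partial_\nu z],z)_{F\cap\Omega}+R .$$
The term $R$ collects the integrals over $\Gamma$, including the one over $\Gamma_h\cap\Gamma$. Hence
$$|R|\le\sum_{Q\in\mathcal G\cup\mathcal L}\int_{Q\cap\Gamma}|z|\,|\nabla z_Q|\lesssim\sum_{Q\in\mathcal G\cup\mathcal L}h^{-1/2}\|z\|_{Q\cap\Gamma}\;h^{-1}\|z\|_Q .$$
The first term on the right of the identity is nonpositive. The other three are bounded by $C|v|_*|||v|||$, by (4.4)–(4.6). This proves (4.1).

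**Step 5: coercivity.** We have $|\langle Sv,\partial_\nu v\rangle|\lesssim|v|_*\|\nabla v\|$. Together with (3.3) and (4.1), this gives
$$a_h(v,v)\ge\|\nabla v\|^2-C|v|_*\big(\|\nabla v\|+|v|_*\big)+\min(\gamma,\tau)|v|_*^2 .$$
For $\gamma,\tau\ge\frac12(C+1)^2$, the right side is at least $\frac12(\|\nabla v\|^2+|v|_*^2)$. Now apply (3.3). ∎

## 5. A singular configuration: proof of Theorem 1

We move one mesh vertex and show that the determinant of the stiffness matrix changes sign.

**Step 1: an algebraic sign change.** For $a\in\mathbb R$, define an operator on $\mathbb P_{k-2}(\mathbb R^2)$ by
$$\mathcal D_aq=-\Delta\big(y(x-ay)q\big).$$
For $2\le i\le k$, it maps the homogeneous polynomials of degree $i-2$ to themselves. Its determinant on that space is a polynomial in $a$ of degree at most $i-1$.

This determinant vanishes exactly when a nonzero homogeneous harmonic polynomial of degree $i$ vanishes on both lines $y=0$ and $x=ay$. That happens exactly for $a=\cot(\pi l/i)$, $l=1,\dots,i-1$. These $i-1$ roots are therefore simple.

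The number $a_*=\cot(\pi/k)$ is a root only for $i=k$. So we can fix $a_-<a_*<a_+$ such that $\det\mathcal D_{a_-}$ and $\det\mathcal D_{a_+}$ have opposite signs.

**Step 2: the mesh.** In two dimensions, $a_h$ is invariant under dilations. We may thus take $\Omega=(-jL,jL)\times(0,2jL)$ and $h=2L$, where $L$ will be large and independent of $j$. Tile the plane by squares of side $2L$ aligned with $\Omega$, and cut each square along both diagonals.

For $a\in[a_-,a_+]$, put
$$A=(0,0),\quad B=(1,0),\quad B'=(2,0),\quad R=(\tfrac32,-\epsilon),$$
$$P=(a,1),\quad D_\pm=(\pm L,0),\quad E_\pm=(0,\pm L).$$
The square $D_-E_-D_+E_+$ is the union of two cells. Retriangulate it as follows. Draw the polygonal line $D_-ABRB'D_+$. Join $P$ to its six vertices and to $E_+$, and join $E_-$ to its six vertices.

For small fixed $\epsilon>0$ and large $L$, this is a conforming triangulation for every $a\in[a_-,a_+]$. Once $L$ is fixed, its shape regularity is uniform in $a$ and $j$.

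Only the cells $PBR$ and $PRB'$ are cut by $\Gamma$. Thus $\Omega_h$ is $\Omega$ with the triangle $PBB'$ removed. The map $M$ is the vertical projection on $PB\cup PB'$ and the identity elsewhere. Conditions (G1)–(G3) hold with $K=1$ and a fixed $K'$.

**Step 3: a block that the penalty does not see.** Put $T_0=PAB$, $T_-=PD_-A$ and $T_+=PB'D_+$. The cell $T_0$ meets the rest of $\mathcal T_h$ only along $PA$.

Split $V_h=\Phi\oplus W$. The space $\Phi$ is spanned by the nodal basis functions at the nodes of $T_0\setminus(PA\cup AB)$, and $W$ by the remaining ones.

The elements of $\Phi$ have the form $y(x-ay)q$ on $T_0$, with $q\in\mathbb P_{k-2}$, and vanish elsewhere. Hence $S\varphi=0$ for $\varphi\in\Phi$, and
$$a_h(\varphi,\varphi')=-(\Delta\varphi,\varphi')_{T_0}\qquad(\varphi,\varphi'\in\Phi).$$
The weight $y(x-ay)$ is positive inside $T_0$. So this block is congruent to the product of a Gram matrix and the matrix of $\mathcal D_a$. Its determinant has the sign of $\det\mathcal D_a$.

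**Step 4: the Schur complement is positive.** Let $a=a_\pm$ and $w\in W$. In this step, constants are independent of $L$, $j$ and $\gamma$, except that $C_L$ depends on $L$. Let $w_*$ be the maximum of $|w|$ on $T_0\cup T_-\cup T_+$.

The cells $T_\pm$ have area comparable to $L$ and a base on $\Gamma$, where $Sw=w$. Integrate from the base along segments parallel to the short side of $T_\pm$. These have bounded length, so
$$L\max_{T_\pm}|w|^2\lesssim\|w\|_{T_\pm}^2\lesssim\|\nabla w\|^2+\|Sw\|_{\Gamma_h}^2 .$$
On $T_0$, the function $w$ is determined by its values on $PA\subset T_-$ and on $AB\subset\Gamma$. Therefore
$$w_*^2\lesssim L^{-1}\|\nabla w\|^2+\|Sw\|_{\Gamma_h}^2 .$$

The heights of $T_0$ and $T_+$ are bounded below, and $PB$ and $PB'$ have bounded length. So $|(\partial_\nu w,w)_{PB\cup PB'}|\lesssim w_*^2$. On the rest of $\Gamma_h$ we have $w=Sw$.

For $\varphi\in\Phi$, the couplings $a_h(w,\varphi)$ and $a_h(\varphi,w)$ involve only $T_0$ and do not contain the penalty term. Eliminating $\Phi$ therefore changes $a_h(w,w)$ by $O(w_*^2)$. Hence the Schur complement $\tilde a$ satisfies
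$$\tilde a(w,w)\ge\Big(1-\frac CL\Big)\|\nabla w\|^2-C_L\|\nabla w\|\,\|Sw\|_{\Gamma_h}+\Big(\frac{\gamma}{2L}-C\Big)\|Sw\|_{\Gamma_h}^2 .$$

Fix $L$ large, and then $\gamma_*$ large. For $\gamma\ge\gamma_*$, the right side is positive for $w\neq0$. A real matrix with positive definite symmetric part has positive determinant.

The determinant of the full stiffness matrix thus has opposite signs at $a_-$ and $a_+$. It is continuous in $a$, so it vanishes in between. ∎

## 6. A weighted estimate without adjoint consistency

This section treats the SBM and φ-FEM together. We assume only that $\mathcal T_h$ contains every cell meeting $\{\rho\ge Kh\}$, and that $\Omega_h\subset\{\rho>-Kh\}$. The layer $\mathcal L$ is defined as before. Let $a_h$ be a bilinear form on a space $X_h$ with the following properties.

* **(H1)** $X_h=\mu V_h$, where $\mu$ is a continuous piecewise polynomial of fixed degree. On each cell outside $\mathcal L$, the function $\mu$ has no zero and $|D^j\mu|\lesssim r^{-j}|\mu|$ for $j\le3$.
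* **(H2)** $a_h(v,w)-(\nabla v,\nabla w)$ depends only on $v|_{\mathcal L}$ and $w|_{\mathcal L}$.
* **(H3)** The stability property (S) holds on $X_h$.

Put $m=2$ if $k\ge2$, or if
$$\sum_{T\notin\mathcal L}\|\mu D^2(z/\mu)\|_T^2\lesssim\|\Delta z\|_\Omega^2\quad\text{for all }z\in H^1_0(\Omega)\text{ with }\Delta z\in L^2(\Omega). \tag{H4}$$
Otherwise put $m=1$. Define the weighted norms
$$N_\alpha(v)=\|\sigma^\alpha\nabla v\|+\|\sigma^\alpha v/r\|.$$

**Proposition 6.** Let $\eta\in H^1(\Omega_h)$, $\xi\in X_h$ and $\delta\ge0$ satisfy
$$|a_h(\xi,w)-(\nabla\eta,\nabla w)|\le\delta h^{-1}\|w\|_{\mathcal L}\qquad(w\in X_h). \tag{6.1}$$
Put $e=\eta-\xi$ and $A_\alpha=\delta+\|\sigma^\alpha\nabla\eta\|+h^{-1}\|\sigma^\alpha\eta\|$. Then, for each $\alpha\in[0,1]$,
$$N_\alpha(e)\lesssim A_\alpha, \tag{6.2}$$
$$\|e\|\lesssim hA_0+h^{1/2}A_\alpha\qquad\text{if }\alpha<m-\tfrac12. \tag{6.3}$$
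For $m=1$ and $\alpha=\frac12$, (6.3) holds with $(h|\log h|)^{1/2}$ in place of $h^{1/2}$.

**Proof.** Enlarging $K$ preserves the hypotheses, so let $K\ge8$. On each cell $r$ is comparable to a constant. By (H1), so is $|\mu|$ on each cell outside $\mathcal L$. We also have
$$N_\alpha(\eta)\le A_\alpha,\qquad \|\eta/r\|\le A_1\le A_\alpha,\qquad h^{-1}\|w\|_{\mathcal L}\lesssim|||w|||.$$
In particular, (6.2) for $\alpha=0$ follows directly from (H3).

**Step 1: duality.** On cells outside $\mathcal L$, put $Jy=\mu I_h(y/\mu)$. For $1\le j\le\min(k,2)$, interpolation and (H1) give
$$\|\nabla(y-Jy)\|_T\lesssim h^j\|\mu D^{j+1}(y/\mu)\|_T\lesssim h^j\sum_{l\le j+1}\|r^{l-j-1}D^ly\|_T. \tag{6.4}$$

Choose a smooth cutoff $0\le\chi\le1$ with $\chi=0$ on $\{\rho\le(K+1)h\}$, $\chi=1$ on $\{\rho\ge(K+2)h\}$ and $|D^j\chi|\lesssim r^{-j}$. Note that $\chi=0$ on $\mathcal L$.

Given $\psi\in L^2(\Omega)$, let $z\in H_0^1(\Omega)$ solve $-\Delta z=\psi$. Then $z\in H^2_{\rm loc}(\Omega)$. The function $J(\chi z)$, extended by zero on $\mathcal L$, belongs to $X_h$. By (H2) and (6.1), $(\nabla e,\nabla J(\chi z))=0$. Hence
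$$(\chi e,\psi)=\big(\nabla e,\nabla(\chi z-J(\chi z))\big)+(e\nabla\chi,\nabla z)-(\nabla e,z\nabla\chi). \tag{6.5}$$

Take a Whitney covering of $\{\rho\ge Kh\}$ by balls $B(x_i,\rho_i/8)$, where $\rho_i=\rho(x_i)\ge Kh$, such that the balls $B_i=B(x_i,\rho_i/2)$ have bounded overlap. A cell meeting $B(x_i,\rho_i/8)$ lies in $B_i'=B(x_i,\rho_i/4)$.

On $B_i$ write $z=z_i+H_i$, with $z_i\in H^1_0(B_i)$ and $H_i$ harmonic. Regularity on a ball and interior estimates give
$$\sum_{l\le2}\rho_i^{l-2}\|D^lz_i\|_{B_i}\lesssim\|\psi\|_{B_i},\qquad\sum_{l\le3}\rho_i^l\|D^lH_i\|_{B_i'}\lesssim\|z\|_{B_i}+\rho_i^2\|\psi\|_{B_i}.$$

Apply (6.4) to $\chi z_i$ with $j=1$, and to $\chi H_i$ with $j=\min(k,2)$. The last two terms of (6.5) involve only balls with $\rho_i\approx h$. There $\sigma\approx1$, and the same local estimates give $\|\nabla z\|_{B_i'}\lesssim h^{-1}\|z\|_{B_i}+h\|\psi\|_{B_i}$. Altogether,
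$$|(\chi e,\psi)|\lesssim\sum_i|||e|||_{B_i\cap\Omega_h}\Big(h\|\psi\|_{B_i}+\|\sigma^{\min(k,2)}z/r\|_{B_i}\Big). \tag{6.6}$$

We draw two consequences. The first is
$$|(\chi e,\psi)|\lesssim h|||e|||\,\|\psi\|_\Omega+N_\alpha(e)\,\|\sigma^{m-\alpha}z/r\|_\Omega. \tag{6.7}$$
This follows from (6.6) by Cauchy–Schwarz, unless $k=1$ and (H4) holds. In that case, the cells on which $\chi\equiv1$ contribute at most $Ch\|\nabla e\|\|\psi\|_\Omega$ to (6.5), by (H4) and the first inequality in (6.4). The other cells involve only balls on which $\sigma\approx1$, where the power of $\sigma$ is immaterial. So (6.7) holds in this case too.

For the second consequence, Hardy's inequality gives $\|z/r\|_\Omega\lesssim\|\nabla z\|_\Omega\lesssim\|r\psi\|_\Omega$. Since $h=\sigma r$, (6.6) yields
$$|(\chi e,\psi)|\lesssim N_1(e)\|r\psi\|_\Omega.$$
Take $\psi=\chi e/r^2$, and note that $\sigma\approx1$ on the part of $\Omega_h$ where $\chi\ne1$. We get $\|e/r\|\lesssim N_1(e)$. Consequently
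$$Y:=\|\xi/r\|\lesssim N_1(\xi)+A_1. \tag{6.8}$$

**Step 2: stability with a slowly varying weight.** Let $\omega$ be smooth, with $0\le\omega\le1$ and $\omega=1$ on $\{\rho\le(K+1)h\}$. Assume
$$r|\nabla\omega|+r^2|D^2\omega|\le\varepsilon\le1 .$$
For $v=\mu y\in X_h$, put $v^\omega=\mu I_h(\omega y)$. Then $v^\omega=v$ on $\mathcal L$.

On any other cell $T$, with bars denoting means over $T$,
$$(1-I_h)(\omega y)=\bar y\,(1-I_h)\omega+(1-I_h)\big((\omega-\bar\omega)(y-\bar y)\big).$$
In the norm $h^{-1}\|\cdot\|_T+\|\nabla\cdot\|_T$, this is bounded by a constant times
$$h\|D^2\omega\|_{L^\infty(T)}\|y\|_T+h\|\nabla\omega\|_{L^\infty(T)}\|\nabla y\|_T.$$
Multiply by $\mu$, and use $|\mu\nabla y|\lesssim|\nabla v|+|v|/r$ and an inverse inequality. With $\sigma_T=\max_T\sigma$, we obtain
$$|||\omega v-v^\omega|||_T\lesssim\varepsilon\sigma_T|||v|||_T,\qquad \sigma_T|||v|||_T\lesssim\|v/r\|_T. \tag{6.9}$$

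Let $w\in X_h$. By (H2), then (6.9), and then integration by parts,
$$\begin{aligned}a_h(\xi^\omega,w)-a_h(\xi,w^\omega)&=(\nabla\xi^\omega,\nabla w)-(\nabla\xi,\nabla w^\omega)\\&=(\xi\nabla\omega,\nabla w)-(\nabla\xi,w\nabla\omega)+O(\varepsilon Y|||w|||)\\&=2(\xi\nabla\omega,\nabla w)+(\xi\Delta\omega,w)+O(\varepsilon Y|||w|||)\\&=O(\varepsilon Y|||w|||).\end{aligned}$$
There is no boundary term, since $\nabla\omega$ has compact support in $\Omega_h$. Similarly,
$$(\nabla\eta,\nabla w^\omega)=(\nabla\eta,\nabla(w^\omega-\omega w))+(\omega\nabla\eta,\nabla w)-(\eta,\nabla\omega\cdot\nabla w+w\Delta\omega).$$
So (6.1) and (6.9) give $|a_h(\xi,w^\omega)|\lesssim(A_1+\|\omega\nabla\eta\|)|||w|||$.

Apply (H3) to $\xi^\omega$, and use (6.9) and $\|\xi\nabla\omega\|\le\varepsilon Y$. We conclude that
$$\|\omega\nabla\xi\|+\|\omega\xi/r\|\lesssim A_1+\|\omega\nabla\eta\|+\varepsilon Y. \tag{6.10}$$
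The constant is independent of $\omega$ and $\varepsilon$.

**Step 3: choice of the weight.** Let $0<\alpha\le1$. Let $\varrho\in C^\infty(\Omega)$ be a regularized distance [18, Ch. VI], so that $c\rho\le\varrho\le\rho$ and $|D^j\varrho|\lesssim\rho^{1-j}$. Fix a smooth nonincreasing function $G$ with $G(t)=1$ for $t\le0$ and $G(t)=\exp(-\alpha t)$ for $t\ge1$.

For an integer $\Lambda\ge1$, put $\omega=1$ outside $\Omega$, and in $\Omega$ put
$$\omega=\frac1\Lambda\sum_{j=0}^{\Lambda-1}G\Big(\log\frac{\varrho}{(K+1)h}-j\Big).$$
The sum $\sum_j(|G'|+|G''|)(t-j)$ is bounded uniformly in $t$ and $\Lambda$. So for large $\Lambda$, Step 2 applies with $\varepsilon=C/\Lambda$. Moreover, $c\sigma^\alpha\le\omega\le C_\Lambda\sigma^\alpha$ on $\Omega_h$, with $c$ independent of $\Lambda$.

Combine (6.8) and (6.10), and use $N_1\le N_\alpha$:
$$N_\alpha(\xi)\le C_\Lambda A_\alpha+\frac C\Lambda N_\alpha(\xi).$$
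Fixing $\Lambda$ large proves (6.2).

**Step 4: the unweighted estimate.** We claim that the dual solution satisfies
$$\|z/r\|^2_{\Omega\cap\{\rho<t\}}\lesssim t\|\psi\|_\Omega^2\qquad(t>0). \tag{6.11}$$
It suffices to treat small $t$. Let $y$ be $z$ times a fixed smooth cutoff supported in a Lipschitz chart, extended by zero. Then $\|\Delta y\|_\Omega+\|\nabla y\|_\Omega\lesssim\|\psi\|_\Omega$.

Let $y_t(x',x_n)=y(x',x_n-t)$ be the inward translate. It belongs to $H^1_0(\Omega)$, vanishes on $\{\rho<ct\}$, and has the same Dirichlet integral as $y$. Therefore
$$\|\nabla(y-y_t)\|_\Omega^2=2(\nabla y,\nabla(y-y_t))_\Omega=-2(\Delta y,y-y_t)_\Omega\lesssim t\|\psi\|^2_\Omega .$$
Hardy's inequality for $y-y_t$ and a partition of unity give (6.11).

Summing (6.11) over dyadic strips,
$$\|\sigma^\beta z/r\|_\Omega^2\lesssim\sum_{j\ge0,\ 2^jh\lesssim1}2^{-2\beta j}\,2^jh\,\|\psi\|_\Omega^2 .$$
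This is $\lesssim h\|\psi\|_\Omega^2$ for $\beta>\frac12$, and $\lesssim h|\log h|\|\psi\|_\Omega^2$ for $\beta=\frac12$.

Take $\psi=\chi e$ and $\beta=m-\alpha$ in (6.7), and use (6.2). Since $\|(1-\chi)e\|\lesssim h|||e|||$, we obtain (6.3) and its endpoint version. ∎

## 7. Proofs of Theorems 3–5

### Proof of Theorem 3

Extend $u$ to $\mathbb R^n$ by Stein's extension operator [18, Ch. VI], which is bounded on all the Sobolev spaces involved. Fix a bounded neighbourhood $O$ of $\bar\Omega$.

Hypotheses (H1)–(H3) hold with $\mu=1$, and (H4) holds if $\Omega$ is $H^2$-regular. Put
$$\eta=u-I_hu,\qquad \xi=u_h-I_hu,\qquad R=u\circ M-SI_hu.$$
Then $e=u-u_h$. Green's formula on $\Omega_h$ gives
$$a_h(\xi,w)-(\nabla\eta,\nabla w)=-\langle\partial_\nu\eta,w\rangle-\vartheta\langle R,\partial_\nu w\rangle+\frac\gamma h\langle R,Sw\rangle+\tau s(\eta,w).$$

On a boundary face of $T$ we have $R=(u-(I_hu)_T)\circ M$. Let $B_T$ be a ball of radius $Ch$ containing $T$ and the image of that face. The Bramble–Hilbert lemma and Sobolev's inequality give
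$$|R|\lesssim h^{k+1-n/2}\|D^{k+1}u\|_{B_T}.$$

With standard interpolation, trace and inverse estimates, (6.1) follows with $\delta\lesssim h^k\|D^{k+1}u\|_{\{|\rho|<Ch\}}$. Hence, with $1/q=1/2-1/p$,
$$A_\alpha\lesssim h^k\|\sigma^\alpha D^{k+1}u\|_O\lesssim h^k\|\sigma^\alpha\|_{L^q(O)}\|u\|_{W^{k+1,p}(\Omega)} .$$
The energy estimate is (6.2) with $\alpha=0$ and $p=2$.

If $\alpha>1/q$, then $\|\sigma^\alpha\|_{L^q(O)}\lesssim h^{1/q}$. For $m=2$, take $\alpha=1$. For $m=1$ and $p<\infty$, take $\alpha\in(1/q,1/2)$. In both cases (6.3) gives the order
$$k+\frac12+\frac1q=k+1-\frac1p.$$
For $m=1$ and $p=\infty$, take $\alpha=\frac12$ and use $\|\sigma^{1/2}\|_O\lesssim(h|\log h|)^{1/2}$. ∎

### Proof of Theorem 4

The set $\Gamma_h$ consists of $O(h^{1-n})$ faces. So for $\epsilon\le1$, the $\epsilon h$-neighbourhood of $\Gamma\cup\Gamma_h$ has volume $\lesssim\epsilon h$. Fix $\epsilon$ so small that the part $D$ of $\Omega\setminus\Omega_h$ outside this neighbourhood has volume at least $ch/2$.

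Let $f$ be the indicator function of $D$, mollified at scale $\epsilon h/2$. Then $f\ge0$ is supported in $(\Omega\setminus\bar\Omega_h)\cap\{\rho\ge\epsilon h/2\}$, and
$$\int f\gtrsim h,\qquad\|f\|_{W^{k-1,p}(\Omega)}\lesssim h^{1-k+1/p}.$$
Let $u$ be the solution with this $f$ and $g=0$. Elliptic regularity gives $\|u\|_{W^{k+1,p}(\Omega)}\lesssim h^{1-k+1/p}$.

Fix a nonzero $\psi\in C_c^\infty(\Omega)$ with $\psi\ge0$, and let $z\in H^1_0(\Omega)$ solve $-\Delta z=\psi$. Hopf's lemma gives $z\gtrsim\rho$. For small $h$ the support of $\psi$ lies in $\Omega_h$. Hence
$$\|u\|\gtrsim(u,\psi)_\Omega=(f,z)_\Omega\gtrsim h^2\gtrsim h^{k+1-1/p}\|u\|_{W^{k+1,p}(\Omega)}.\qquad∎$$

### Proof of Theorem 5

We use the Hardy inequality of [8, Lemma 3.1]. If $v\in H^{j+1}(O)$ vanishes on $\Gamma$, then
$$\|v/\phi\|_{H^j(O)}\lesssim\|v\|_{H^{j+1}(O)}. \tag{7.1}$$

We have $|\phi|\approx|\rho|$ and $|\phi-\phi_h|\lesssim h^2$. The cellwise derivatives of $\phi_h$ are bounded. So for small $h$ we have $\Omega_h\subset\{\rho>-2h\}$, and the setting of Section 6 applies with $K=8$ and $\mu=\phi_h$. These facts give (H1), and (H2) is clear from the definition of $a_h$.

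*Verification of (H3).* Each face of $\Gamma_h$ belongs to a cut cell, and every $v\in X_h$ has a zero in that cell. Hence $h^{-1/2}\|v\|_{\Gamma_h}\lesssim\|\nabla v\|$.

Repeat the proof of the first inequality in (3.3) with polynomials of degree $k+l$. Use Hardy's inequality on the smooth domain $\{\rho>-8h\}$, whose constant is uniform for small $h$. This gives $|||v|||\lesssim\|\nabla v\|$. So (2.1) implies (H3).

*Verification of (H4).* Outside $\mathcal L$, the quotient $\phi/\phi_h=1+(\phi-\phi_h)/\phi_h$ and its gradient are bounded. By (7.1) and elliptic regularity, $z/\phi_h$ has $H^1$ norm $\lesssim\|\Delta z\|_\Omega$ there. The product rule gives
$$|\phi_hD^2(z/\phi_h)|\lesssim|D^2z|+|\nabla(z/\phi_h)|+|z/\phi_h|.$$
This proves (H4). Thus $m=2$ for every $k$.

*Consistency.* Normalize $\|f\|_{H^k(O)}=1$. By elliptic regularity, $u$ has an extension with $\|u\|_{H^{k+2}(O)}\lesssim1$. By (7.1), $y=u/\phi$ satisfies $\|y\|_{H^{k+1}(O)}\lesssim1$, and hence $\|y\|_{L^\infty(O)}\lesssim1$. Put
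$$\xi=u_h-\phi_hI_hy,\qquad\eta=u-\phi_hI_hy=\phi_h(y-I_hy)+(\phi-\phi_h)y .$$
Since $|\phi_h|\lesssim r$, interpolation gives
$$\sum_{j\le2}h^{j-1}\|D^j\eta\|_T\lesssim h^k\Big(\big(\max_Tr\big)\|y\|_{H^{k+1}(T)}+\|y\|_T\Big). \tag{7.2}$$

The function $F=f+\Delta u$ is bounded in $H^k(O)$ and vanishes on $\Omega$. Applying Poincaré's inequality $k$ times along normals gives $\|F\|\lesssim h^k$. Green's formula yields
$$a_h(\xi,w)-(\nabla\eta,\nabla w)=-\langle\partial_\nu\eta,w\rangle+\tau s^\Gamma(\eta,w)+(F,w)-\tau h^2\sum_{T\text{ cut}}(F,\Delta w)_T .$$

Every term on the right is supported in $\mathcal L$. By (7.2) and trace and inverse estimates, (6.1) holds with
$$\delta\lesssim h^{k+1}+h^k\|y\|_{\mathcal L}\lesssim h^{k+1/2}.$$
Using (7.2) again, together with $\sigma r=h$ and $\|\sigma\|\lesssim h^{1/2}$, we get
$$A_0\lesssim h^k,\qquad A_1\lesssim \delta+h^{k+1}+h^k\|\sigma y\|\lesssim h^{k+1/2}.$$
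Now (6.3) with $\alpha=1$ gives $\|u-u_h\|\lesssim h^{k+1}$. ∎

## 8. Scope

The results concern the Poisson–Dirichlet problem on quasi-uniform simplicial meshes, with exact integration. The threshold $\gamma_0$ in Theorem 2 is not computed, and it depends on the degree and on the gap constants. I do not know whether the logarithm in the exceptional case of Theorem 3 is necessary.
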